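# Edge effects and the optimal rate for estimating the hyperuniformity exponent of a spatial point process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the hyperuniformity exponent $\alpha$ of a point process on $\mathbb R^d$ can be estimated from one pattern in a window of volume $N$. The structure factor is assumed to be $t|k|^\alpha(1+O(|k|^\beta))$ near the origin, and the cumulant measures to have a moment of order $\gamma<\alpha$. A ratio of two integrated tapered periodograms attains the rate $N^{-\beta/(2\beta+D)+o(1)}$, where $D=\max\{d,\,2\alpha d/(d+\min(\gamma,d))\}$. For $\beta\le\min(2,d)$ we prove that no estimator does better. The bounds match up to constants if $D=d$, and for every $\alpha$ under plain Brillinger mixing ($\gamma=0$). The estimator is asymptotically normal, with a variance depending on the process only through $\alpha$, in the interior of the region $D=d$. The same holds for every $\alpha$ if the cumulants decay rapidly. Smooth tapering controls the edge effect, and what remains of it cancels in the ratio, so there is no restriction on the dimension.

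## 1. Introduction

Many point patterns in physics and biology look disordered but have much smaller large-scale density fluctuations than a Poisson process. Such patterns are called *hyperuniform* (Torquato and Stillinger, 2003; Torquato, 2018). Their spectral density, or structure factor, vanishes at the origin, typically as $S(k)\sim t|k|^\alpha$. The exponent $\alpha$ is the main quantity by which they are classified.

In practice $\alpha$ has to be inferred from one pattern in a window $W_R=[-R/2,R/2]^d$ of volume $N=R^d$. Mastrilli, Błaszczyszyn and Lavancier (2024) construct a consistent estimator. For $\alpha<d$ and under Brillinger mixing, they also obtain confidence intervals, of length of order $1/\log R$. To our knowledge the best possible rate is not known for any $\alpha>0$, and there is no general construction of confidence intervals for $\alpha\ge d$.

Two difficulties arise because the signal vanishes at the frequencies of interest. The first is the *edge effect*. The variance of the number of points in a large ball cannot be of smaller order than its surface (Beck, 1987), so a sharp boundary can hide the exponent. The second concerns higher order cumulants. Mixing conditions bound them by the volume, which is far larger than the variance of a hyperuniform process.

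We follow the strategy that Eckle, van Delft and Dette (2024) developed for irregularly sampled Gaussian fields, building on Dahlhaus and Künsch (1987). The data are smoothly tapered, the periodogram is integrated, and normality is proved by bounding the contribution of each indecomposable partition to the cumulants. In their setting the remaining edge bias limits the theory to $d\le3$. Here we rescale the taper together with the frequencies, which makes that bias cancel. Their bounds on partitions rely on Gaussianity. We replace them by a moment inequality that transfers the smallness of the variance to higher orders.

The paper makes two contributions. First, we show that the minimax rate is $N^{-\beta/(2\beta+D)+o(1)}$. Here $\beta$ measures the accuracy of the power law, $\gamma<\alpha$ measures the decay of the cumulants, and

$$
D=\begin{cases} d, & \gamma<d,\ 2\alpha\le d+\gamma,\\ 2\alpha d/(d+\gamma), & \gamma<d,\ 2\alpha>d+\gamma,\\ \alpha, & \gamma\ge d.\end{cases}
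$$

The first case corresponds to the classical rate for the memory parameter of a Gaussian time series (Giraitis, Robinson and Samarov, 1997). In the other two cases, stronger hyperuniformity makes estimation harder. Second, we prove a central limit theorem that gives confidence intervals of polynomially small length. It covers the Ginibre process and the zeros of the planar Gaussian analytic function, for both of which $\alpha\ge d$.

## 2. The hyperuniformity exponent

Let $\Phi$ be a point process on $\mathbb R^d$ with local moments of all orders, and write $\Phi(f)=\int f\,d\Phi$. We assume that its law is invariant under translations by $\mathbb Z^d$. This includes stationary processes and perturbed lattices. The cumulant measures are defined by

$$\operatorname{cum}(\Phi(f_1),\dots,\Phi(f_m))=\int f_1\otimes\dots\otimes f_m\,d\kappa_m .$$

With $\square=[0,1)^d$, the intensity is $\rho=\kappa_1(\square)$ and the unnormalized structure factor is

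$$S(k)=\int_{\square\times\mathbb R^d}e^{-ik\cdot(x-y)}\,\kappa_2(dx,dy).$$

**Assumption 2.1.** Let $\alpha,\gamma\ge0$ and $\beta>0$.

(i) For every $m\ge1$,
$$\int_{\square\times\mathbb R^{d(m-1)}}(1+\operatorname{diam}\{x_1,\dots,x_m\})^\gamma\,|\kappa_m|(dx)\le K_m .$$

(ii) For some $t\in[1/K_0,K_0]$ and all $|k|\le1$, we have $\big|S(k)-t|k|^\alpha\big|\le K_0|k|^{\alpha+\beta}$.

For $\gamma=0$, part (i) is Brillinger mixing. If $\gamma\ge\alpha$, then $S$ equals a polynomial up to $o(|k|^\alpha)$, which forces $\alpha$ to be an even integer. Thus $\gamma<\alpha$ is the range in which $\alpha$ is a continuous parameter.

We denote by $\mathcal P=\mathcal P(\bar\alpha,\beta,\gamma,K)$ the class of processes satisfying Assumption 2.1 for some $\alpha\in[0,\bar\alpha]$.

**Example 2.2.** (a) Let $\Phi=\sum_{x\in\mathbb Z^d}\delta_{x+\xi_x}$ with i.i.d. displacements. Cumulants add over $x$, so (i) holds if $\mathbb E|\xi_0|^\gamma<\infty$, and $S(k)=1-|\mathbb Ee^{ik\cdot\xi_0}|^2$. Isotropic stable displacements of index $\alpha<2$ give exponent $\alpha$, with $\beta=\alpha$ and any $\gamma<\alpha$.

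(b) The Ginibre process has $\alpha=2$, and the zeros of the planar Gaussian analytic function have $\alpha=4$ (Forrester and Honner, 1999). In both cases $\beta=2$ and (i) holds for every $\gamma$. For the zeros, see Nazarov and Sodin (2012).

Tapered estimators of $S$ are studied by Rajala et al. (2023) and Hawat et al. (2023), and minimax rates for the function $S$ by Mastrilli (2025). Tests of hyperuniformity are proposed by Klatt, Last and Henze (2022) and Björklund (2026). The closest work is Mastrilli, Błaszczyszyn and Lavancier (2024), who regress logarithms of squared wavelet coefficients on the scale. Besides the results mentioned above, they give a deviation inequality describing the effect of the number of tapers.

## 3. Distributional properties of tapered spectral statistics under hyperuniformity

This section introduces the integrated periodogram and the bounds needed to analyze it. The proofs are in Appendix A. We write $\hat g(k)=\int g(x)e^{-ik\cdot x}dx$. Constants implied by $\lesssim$ are uniform over $\mathcal P$.

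**Assumption 3.1 (Taper and weight).** The taper $h\ge0$ is smooth, has compact support in $(-1/2,1/2)^d$, and satisfies $\int h^2=1$. The weight is $a=|\hat\psi|^2$, where $\psi\ne0$ is real, smooth, supported in the unit ball, and $\int\psi=0$.

Put $\hat\rho_R=\Phi(h(\cdot/R))/(R^d\int h)$. The tapered periodogram and its integrated version are

$$
I_R(k)=\frac1{R^d}\Big|\int h\Big(\frac yR\Big)e^{-ik\cdot y}\big(\Phi(dy)-\hat\rho_R\,dy\big)\Big|^2,\qquad
F_R=\frac1{(2\pi)^{d}}\int a(k)\,I_R\Big(\frac{\lambda k}R\Big)dk .
$$

Here $\lambda\ge2$ is a bandwidth and $L=R/\lambda\ge1$ is the length scale being probed. For large $\lambda$, Poisson summation shows that $F_R$ equals a sum over the shifted Fourier frequencies $\tilde\omega_j=2\pi(j+\frac12\mathbf 1)/R$ of Eckle, van Delft and Dette (2024):

$$F_R=\lambda^{-d}\sum_{j\in\mathbb Z^d}a(L\tilde\omega_j)I_R(\tilde\omega_j).$$

### 3.1. Isolating the edge effect

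Fix an integer $s>d+\bar\alpha+\beta$ and let $\sigma^2=L^{d-\alpha}$. For real $g,g'\in C_c^\infty$ put

$$
\Phi_L(g)=\frac{\Phi(g(\cdot/L))-\mathbb E\Phi(g(\cdot/L))}{\sigma},\qquad
\mathcal E(g,g')=\frac1{(2\pi)^{d}}\int\hat g\,\overline{\hat g'}\,|k|^\alpha dk .
$$

**Lemma 3.2.** Under Assumption 2.1,

$$\Big|\mathbb E\Phi(g(\cdot/L))-\rho L^d\!\int g\Big|\lesssim\sigma L^{-\beta}\|g\|_{W^{s,1}},$$
$$\big|\operatorname{Cov}(\Phi_L(g),\Phi_L(g'))-t\,\mathcal E(g,g')\big|\lesssim L^{-\beta}\|g\|_{H^s}\|g'\|_{H^s}.$$

In particular, $\operatorname{Var}\Phi_L(g)\lesssim\|g\|_{H^s}^2$.

We apply this to $g_u(z)=\psi(z-u)h(z/\lambda)$, which vanishes unless $u\in U=[-\lambda,\lambda]^d$. Because $h$ is smooth, these functions are bounded in $C^s$ uniformly in $u$ and $\lambda$. This would fail for the rectangular taper. Define

$$X_u=\Phi_L(g_u),\qquad Q=\lambda^{-d}\int X_u^2\,du,\qquad m_\lambda=\lambda^{-d}\int\mathcal E(g_u,g_u)\,du .$$

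**Proposition 3.3.** Under Assumptions 2.1 and 3.1,

$$\mathbb E\big|(L^\alpha F_R)^{1/2}-Q^{1/2}\big|^2\lesssim L^{-2\beta}+\lambda^{-d-2},\qquad|\mathbb EQ-t\,m_\lambda|\lesssim L^{-\beta}.$$

Moreover, $m_\lambda\to\mathcal E(\psi,\psi)>0$ as $\lambda\to\infty$, uniformly in $\alpha\in[0,\bar\alpha]$.

The edge bias is the difference between $m_\lambda$ and its limit. We never need its order, because $m_\lambda$ does not depend on $L$.

### 3.2. Bounds for higher order cumulants

The next lemma is an inequality of Rosenthal type in which the true variance appears, however small it is.

**Lemma 3.4.** Let $p\ge2$ be an integer and $V\ge1$. Let $Y$ be centered with variance at most $v$, and suppose that $|\operatorname{cum}_m(Y)|\le AV$ for $m=2p+1,2p+2$. Then, with $\theta=1/(p-1)$ and a constant $c$ depending only on $p$ and $A$,

$$\mathbb EY^{2p}\le c\,(v^p+V),\qquad\mathbb EY^4\le c\,(v^2+v^{1-\theta}V^\theta).$$

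**Proposition 3.5.** Under Assumptions 2.1 and 3.1, for every $\varepsilon>0$ and $8L\le\ell\le R$,

$$N\operatorname{Var}Q\lesssim\ell^d+L^{2\alpha}\ell^{-\gamma}+L^{\alpha+\varepsilon}.$$

For Gaussian limits we need one more condition.

**Assumption 3.6.** One of the following holds:

(a) $2\alpha<d+\min(\gamma,d)$;

(b) Assumption 2.1(i) holds for every $\gamma$, with constants depending on $\gamma$.

**Lemma 3.7.** Let Assumptions 2.1 and 3.6 hold and let $m\ge3$. Then
$$\operatorname{cum}(\Phi_L(g_1),\dots,\Phi_L(g_m))\to0\qquad\text{as }L\to\infty,$$
uniformly over functions $g_i$ that are supported in unit balls and bounded in $C^s$.

In case (a) the proof uses Marcinkiewicz's theorem as in Janson (1988), and the conclusion is close to the central limit theorem of Mastrilli, Błaszczyszyn and Lavancier (2024). In case (b) the variance $\sigma^2$ may tend to zero. There we first derive sum rules of the kind known for Coulomb systems (Martin, 1988). Related identities and limit theorems appear in Krishnapur and Yogeshwaran (2024).

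## 4. Inference for the exponent

We compute $F_R$ and $F_{R/2}$ with the *same* $\lambda$ and define

$$\hat\alpha=\log_2\big(F_{R/2}/F_R\big),$$

with $\hat\alpha=0$ if either term vanishes. Let $\hat\alpha_*$ be the projection of $\hat\alpha$ onto $[0,\bar\alpha]$. Two-scale ratios are classical in the estimation of Hölder indices (Istas and Lang, 1997). Halving the window along with the scale makes $m_\lambda$ a common factor of both terms. Put

$$D=\max\Big\{d,\ \frac{2\bar\alpha d}{d+\min(\gamma,d)}\Big\},\qquad r_N=N^{-\beta/(2\beta+D)} .$$

**Theorem 4.1.** Let $\bar\alpha,\beta>0$ and $\gamma\ge0$, and choose $L\asymp N^{1/(2\beta+D)}$. For every $\varepsilon>0$ and all large $R$,

$$\sup_{\mathcal P}\mathbb E(\hat\alpha_*-\alpha)^2\lesssim N^\varepsilon r_N^2 .$$

If $\min(\bar\alpha,\gamma)<d$, this holds with $\varepsilon=0$.

The exponent of $r_N$ cannot be improved.

**Theorem 4.2.** Let $0\le\gamma<\bar\alpha$ and $0<\beta\le\min(2,d)$. Suppose that each $K_m$ is sufficiently large, depending only on $m,d,\bar\alpha,\beta,\gamma$. For every $\varepsilon>0$ and all large $R$,

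$$\inf_{\tilde\alpha}\sup_{\mathcal P}\mathbb E(\tilde\alpha-\alpha)^2\gtrsim N^{-\varepsilon}r_N^2,$$

where $\tilde\alpha$ ranges over all functions of the pattern in $W_R$. If $\gamma=0$, $D=d$ or $\gamma\ge d$, this holds with $\varepsilon=0$. The supremum may be restricted to simple point processes.

In particular, under Brillinger mixing the minimax rate is exactly $N^{-\beta/(2\beta+\max(d,2\bar\alpha))}$.

**Remark 4.3.** For $d\ge2$, Theorem 4.2 covers the range $\beta\in(0,2]$ that is customary for long memory (Robinson, 1995). If $\gamma>0$ and $D>d$, the two theorems determine the rate only up to a factor $N^{o(1)}$. The processes used for the lower bound are invariant under $\mathbb Z^d$, like perturbed lattices. We do not claim that bound for the subclass invariant under all translations, and we do not treat adaptation to unknown $\beta$.

To state the limit law, define

$$
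\tau^2(\alpha)=\frac{2(2\pi)^d\iint\big[h(x)^2a(k)-2^{-\alpha}h(2x)^2a(k/2)\big]^2|k|^{2\alpha}\,dx\,dk}{\big(\log2\int a(k)|k|^\alpha dk\big)^2}.
$$

This function is continuous. It is positive because $h$ and $h(2\,\cdot)$ have different supports.

**Theorem 4.4.** Let Assumptions 2.1, 3.1 and 3.6 hold. If $\lambda\to\infty$ and $\lambda^{d/2}L^{-\beta}\to0$, then

$$\lambda^{d/2}(\hat\alpha-\alpha)\xrightarrow{\ \mathcal D\ }\mathcal N(0,\tau^2(\alpha)).$$

Hence $\hat\alpha\pm z_{1-p/2}\,\tau(\max(\hat\alpha,0))\lambda^{-d/2}$ is an asymptotic confidence interval of level $1-p$, where $z$ denotes a standard normal quantile. Its length can be made to exceed $N^{-\beta/(2\beta+d)}$ by an arbitrarily slowly growing factor.

Assumption 3.6(a) always holds for $\alpha=0$. We therefore obtain an asymptotic level $p$ test of $\alpha=0$ against hyperuniformity by rejecting whenever

$$\lambda^{d/2}\hat\alpha>z_{1-p}\,\tau(0).$$

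## Appendix A. Proofs of results in Section 3

### A.1. Proof of Lemma 3.2

Let $f=g(\cdot/L)$ and $f'=g'(\cdot/L)$. By periodicity,

$$\mathbb E\Phi(f)=\int_\square\sum_{n\in\mathbb Z^d}f(x+n)\,d\kappa_1,\qquad
\operatorname{Cov}(\Phi(f),\Phi(f'))=\int_{\square\times\mathbb R^d}\sum_{n\in\mathbb Z^d}f(x+n)f'(y+n)\,d\kappa_2 .$$

By Lemma E.1, replacing the sums by integrals costs $O(L^{d-s}\|g\|_{W^{s,1}})$ and $O(L^{d-s}\|g\|_{H^s}\|g'\|_{H^s})$, respectively. Both errors are small enough by the choice of $s$. The main terms are $\rho L^d\int g$ and

$$(2\pi)^{-d}L^d\int\hat g(k)\overline{\hat g'(k)}\,S(-k/L)\,dk .$$

Since $|S|\le K_2$, Assumption 2.1(ii) extends to all $k$ with a larger constant. Inserting it completes the proof. ∎

For $w\in L^2$ we have $\int w(v)g_v\,dv=h(\cdot/\lambda)(\psi*w)$, and this function has $H^s$ norm $\lesssim\|w\|_2$. The lemma and duality therefore give

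$$\operatorname{Var}\int w(v)X_v\,dv\lesssim\|w\|_2^2,\qquad\sup_u\int\operatorname{Cov}(X_u,X_v)^2dv\lesssim1.\tag{A.1}$$

### A.2. Proof of Proposition 3.3

Let $f_u=g_u(\cdot/L)$. Plancherel's theorem in $u$ gives $L^\alpha F_R=\lambda^{-d}\int_U(X_u+e_u)^2du$, where

$$\sigma e_u=\Big(\mathbb E\Phi(f_u)-\rho\int f_u\Big)-(\hat\rho_R-\rho)\int f_u .$$

Lemma 3.2 at scale $R$ gives $\mathbb E(\hat\rho_R-\rho)^2\lesssim R^{-d-\alpha}$. Since $\int\psi=0$, we have $|\int f_u|\lesssim L^d/\lambda$. Hence $\mathbb Ee_u^2\lesssim L^{-2\beta}+\lambda^{-d-\alpha-2}$, and the first claim follows from the triangle inequality in $L^2(U)$.

The second claim follows from Lemma 3.2. The third follows from

$$\sup_u\|g_u-h(u/\lambda)\psi(\cdot-u)\|_{H^s}\lesssim1/\lambda.\tag{A.2}$$
∎

### A.3. Proof of Lemma 3.4

Let $y=\|Y\|_{2p}$. The first bound is trivial if $y^{2p}\le V$, so assume $y^{2p}>V\ge1$. Then $|\operatorname{cum}_m(Y)|\le cy^m$ for all $m\le2p+2$. For $m\le2p$ this holds because cumulants are polynomials in moments, and for the two remaining orders it is the hypothesis. Consequently $\mathbb EY^{2p+2}\le cy^{2p+2}$. By Hölder's inequality,

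$$y^{2p}\le v^{1/p}(\mathbb EY^{2p+2})^{(p-1)/p}\le c\,v^{1/p}y^{2p-2/p},$$

so $y^2\le cv$. The second bound follows from $\mathbb EY^4\le v^{1-\theta}(\mathbb EY^{2p})^\theta$. ∎

### A.4. Proof of Proposition 3.5

Put $b=\ell/L$ and split $\operatorname{Var}Q=\lambda^{-2d}\iint\operatorname{Cov}(X_u^2,X_v^2)\,du\,dv$ at $|u-v|=b$.

*Distant pairs.* We use
$$\operatorname{Cov}(X_u^2,X_v^2)=2\operatorname{Cov}(X_u,X_v)^2+\operatorname{cum}(X_u,X_u,X_v,X_v).$$
By (A.1), the first term contributes $O(\lambda^{-d})=O(L^d/N)$.

If $|u-v|>b$ and $f_u(y_1)f_v(y_3)\ne0$, then $y_1\in W_R$ and $|y_1-y_3|\ge\ell/2$. Also $\int|f_u(y)|du\lesssim1$. By Assumption 2.1(i), the second term contributes

$$\lesssim\lambda^{-2d}\sigma^{-4}N\ell^{-\gamma}=L^{2\alpha}\ell^{-\gamma}/N .$$

*Close pairs.* Tile $\mathbb R^d$ by half-open lattice cubes $B$ of side $\lceil b\rceil$. Only $O((\lambda/b)^d)$ of them meet $U$. Since $\operatorname{Cov}(X_u^2,X_v^2)\le\mathbb EX_u^2X_v^2$, the integral over close pairs is at most $3^d\sum_B\mathbb E(\int_BX_u^2du)^2$.

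By Jensen's inequality, with independent random signs $\epsilon_j$,

$$\mathbb E\Big(\int_BX_u^2du\Big)^2\le\int_\square\mathbb E\Big(\sum_{j\in B\cap\mathbb Z^d}X_{u+j}^2\Big)^2du\le\int_\square\mathbb E\,\Phi_L\Big(\sum_j\epsilon_jg_{u+j}\Big)^4du .$$

Fix the signs and let $g=\sum_j\epsilon_jg_{u+j}$. The supports have bounded overlap, so $\|g\|_\infty\lesssim1$ and $\|g\|_{H^s}^2\lesssim b^d$. Thus $\sigma\Phi_L(g)$ has variance $\lesssim\sigma^2b^d$, and each of its cumulants is $O(\ell^d)$. Lemma 3.4 gives

$$\mathbb E\Phi_L(g)^4\lesssim b^{2d}+b^d\sigma^{-2}L^{\alpha\theta}.$$

Close pairs therefore contribute $\lesssim(\ell^d+L^{\alpha+\alpha\theta})/N$. Choose $p$ so large that $\bar\alpha\theta\le\varepsilon$. ∎

### A.5. Proof of Lemma 3.7

*Step 1: sum rules in case (b).* We claim that for $m\ge2$, $f_2,\dots,f_m\in C_c$, and every polynomial $p$ of degree less than $\alpha/2$,

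$$\int p(x_1)f_2(x_2)\cdots f_m(x_m)\,d\kappa_m=0.\tag{A.3}$$

Let $V_n=\prod_{i\ge2}\Phi(f_i(\cdot-n))$ for $n\in\mathbb Z^d$. This stationary field has summable covariances, by Assumption 2.1(i) and the product formula for cumulants (Brillinger, 1981, Theorem 2.3.2). The signed measure

$$\nu(dx)=\operatorname{Cov}(\Phi(dx),V_0)=\sum_{\emptyset\ne B\subset\{2,\dots,m\}}\operatorname{cum}\big(\Phi(dx),(\Phi(f_i))_{i\in B}\big)\,\mathbb E\prod_{i\ge2,\,i\notin B}\Phi(f_i)$$

has moments of all orders. For $g,\varphi\in C_c^\infty$, the Cauchy–Schwarz inequality and Lemma 3.2 give

$$\Big|\sum_n\varphi\Big(\frac nT\Big)\int g\Big(\frac{n+x}T\Big)\nu(dx)\Big|=\Big|\operatorname{Cov}\Big(\Phi(g(\cdot/T)),\sum_n\varphi(n/T)V_n\Big)\Big|\lesssim T^{d-\alpha/2}.$$

Suppose that $j$ is the lowest degree of a nonzero moment of $\nu$. By Taylor's formula, the left side is $T^{d-j}(|\int\varphi\,\mathcal Dg|+o(1))$ as $T\to\infty$, where $\mathcal D\ne0$ is a differential operator with constant coefficients. Choosing $\varphi=\mathcal Dg\ne0$ shows that $j\ge\alpha/2$.

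Hence $\int p\,d\nu=0$. By induction on $m$, the terms with $B\ne\{2,\dots,m\}$ integrate $p$ to zero, and (A.3) follows.

*Step 2: cumulants of high order.* By polarization it suffices to treat $Y=\Phi_L(g)$, where $g$ is a bounded linear combination of the $g_i$ and may depend on $L$. In case (a) we have $\alpha<d$ and

$$|\operatorname{cum}_m(Y)|\lesssim L^{d-m(d-\alpha)/2}.$$

In case (b), (A.3) says that integrating $\kappa_m$ against such a polynomial in any one variable gives the zero measure in the other variables. In $\int\prod_ig(x_i/L)\,d\kappa_m$ we may therefore subtract from each factor with $i\ge2$ its Taylor polynomial at $x_1/L$ of degree $\lceil\alpha/2\rceil-1$. All integrals converge absolutely. Each remainder is $O((|x_i-x_1|/L)^{\lceil\alpha/2\rceil})$, so

$$|\operatorname{cum}_m(Y)|\lesssim\sigma^{-m}L^{d-(m-1)\alpha/2}=L^{d+\alpha/2-md/2}.$$

In both cases all cumulants of sufficiently high order tend to zero.

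*Step 3: conclusion.* The variance of $Y$ is bounded, so Lemma 3.4 with $V=1$ bounds all its moments. Every subsequence has a further subsequence that converges in law and in all moments. The limit has finitely many nonzero cumulants, so it is normal by Lemma E.2. Hence every cumulant of order at least three tends to zero. ∎

## Appendix B. Proof of Theorem 4.1

Let $Q'$ be the analogue of $Q$ for $(R/2,L/2)$. Put $\hat Q=L^\alpha F_R$, $\hat Q'=(L/2)^\alpha F_{R/2}$ and $\mu=tm_\lambda$. Whenever both statistics are positive,

$$\hat\alpha-\alpha=\log_2(\hat Q'/\hat Q).\tag{B.1}$$

Since $D\ge d$, we have $\lambda\to\infty$, so $\mu$ stays bounded away from zero and infinity. As $|\hat\alpha_*-\alpha|\le\bar\alpha$, it follows that

$$|\hat\alpha_*-\alpha|\lesssim|\hat Q^{1/2}-\mu^{1/2}|+|\hat Q'^{1/2}-\mu^{1/2}| .$$

Apply Proposition 3.5 with $\ell=8L^{D/d}=o(R)$. The definition of $D$ gives $L^{2\alpha}\ell^{-\gamma}\lesssim L^D$. Combining this with Proposition 3.3 and the inequality $|Q^{1/2}-\mu^{1/2}|\le|Q-\mu|/\mu^{1/2}$, for both windows, we obtain

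$$\mathbb E(\hat\alpha_*-\alpha)^2\lesssim L^{-2\beta}+(L^D+L^{\bar\alpha+\varepsilon})/N .$$

Finally, $D\ge\bar\alpha$, with strict inequality if $\min(\bar\alpha,\gamma)<d$. ∎

## Appendix C. Proof of Theorem 4.2

We construct two members of $\mathcal P$ whose exponents differ by $\Delta$ and whose restrictions to $W_R$ are within total variation distance $1/2$. The maximal risk of any estimator is then at least $\Delta^2/16$. As in Hall and Welsh (1984), the two power laws separate only beyond a scale $L$. In each of three cases we specify $D_*>0$ and set

$$L=N^{1/(2\beta+D_*)},\qquad\Delta=\eta L^{-\beta},\qquad\text{so that}\quad N\Delta^2L^{-D_*}=\eta^2 .$$

Here $\eta\le1$ is a small constant. Note that $R^\Delta\to1$. In this appendix $\alpha$ is a base exponent, equal to $\bar\alpha$ or $\bar\alpha-\Delta$, and $R$ is large.

### C.1. A family of simple point processes

Clusters with matching moments are a known source of large exponents (Gabrielli, Joyce and Torquato, 2008; Lotz and Klatt, 2026). We use such clusters at all scales. Fix an even integer $q\ge10(d+\bar\alpha+1)$ and let $n=2^q$. The Prouhet–Thue–Morse signs $v_j=\pm1$ are defined by

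$$P(\omega)=\sum_{j=0}^{n-1}v_je^{-ij\omega}=\prod_{l=0}^{q-1}\big(1-e^{-i2^l\omega}\big),$$

so that $P$ has a zero of order $q$ at the origin.

A *comb* is a pair $C=(x,r)\in\mathbb Z^d\times(\mathbb Z^d\setminus\{0\})$, with sites $x+jr$ for $0\le j<n$. Propose each comb an independent Poisson number of times, with mean $p(C)=|r|^{-d-\alpha}$. Let $\mathcal N(C)$ be the set of combs sharing a site with $C$. Then $p(\mathcal N(C))\le p_0:=n^2\sum_r|r|^{-d-\alpha}$.

If $C$ is proposed exactly once and no other member of $\mathcal N(C)$ is proposed, *select* it with probability $e^{p(\mathcal N(C))-p_0}$. This is a Matérn hard-core thinning. Selected combs are disjoint, and $C$ is selected with probability $w_r=e^{-p_0}|r|^{-d-\alpha}$.

Let $(G_C)$ be an independent centered Gaussian field, stationary in $x$. Let $\operatorname{cl}:\mathbb R\to[-1/2,1/2]$ be smooth and odd, with bounded derivatives, and equal to the identity on $[-1/4,1/4]$. Give the selected combs conditionally independent marks $M_C\in\{-1,0,1\}$, where $\pm1$ has probability

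$$\theta(C,\pm)=\tfrac14(u_r+b_C\pm g_C).$$

Here $u_r\in[0,1]$ is deterministic. One of the fields $b,g$ is zero and the other is $\operatorname{cl}(G_C)$. Unselected combs have $M_C=0$.

For $z\in\mathbb Z^d$ let
$$Y_z=\sum_CM_C\sum_jv_j1\{z=x+jr\}\in\{-1,0,1\}.$$
Put $A_\pm=\{je_1/n:v_j=\pm1\}$. The points of $\Phi$ in $z+\square$ are $\emptyset$, $z+A_-$ or $z+(A_-\cup A_+)$, according as $Y_z=-1$, $0$ or $1$. This process is simple and invariant under $\mathbb Z^d$.

**Lemma C.1.** Suppose that for each $m\ge2$,

$$\sum_{C_1,\dots,C_m:\,x_1=0}\ \prod_iw_{r_i}\,\big|\operatorname{cum}(\operatorname{cl}G_{C_1},\dots,\operatorname{cl}G_{C_m})\big|\,\Big(1+\operatorname{diam}\bigcup_iC_i\Big)^\gamma\lesssim1.\tag{C.1}$$

Then Assumption 2.1(i) holds with constants independent of $R$.

*Proof.* Consider the point process of combs with nonzero marks. By inclusion–exclusion, its $m$th factorial moment density is

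$$\prod_iw_{r_i}\prod_{B\subset\{1,\dots,m\},\,|B|\ge2}(1+\zeta_B)\ \mathbb E\prod_i\theta(C_i,\pm_i).$$

Here $1+\zeta_B=\exp\big((-1)^{|B|}p(\bigcap_{i\in B}\mathcal N(C_i))\big)$, except that $\zeta_B=-1$ if $B$ indexes two intersecting combs.

Expand the product over $B$, and expand the expectation into cumulants. Each term is indexed by a family of sets $B$ and a partition of $\{1,\dots,m\}$, and it factorizes over the connected components these generate. The factorial cumulant density is therefore the sum of the connected terms. Outside the exceptional case,

$$|\zeta_B|\lesssim\sum_{C'}p(C')\,1\{C'\text{ meets }C_i\text{ for all }i\in B\}.$$

Regard each block of the partition, and each linking comb $C'$, as a weighted cluster of sites. For each type of cluster, the weight times $(1+\operatorname{diam})^\gamma$ has a bounded sum modulo translations. For blocks of size at least two this is (C.1). For single combs it holds because $\gamma<\alpha$.

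In a connected term the clusters are connected through shared sites. Choose a spanning tree of the clusters and drop the other constraints. A cluster has boundedly many translates meeting a given cluster, and $(1+\operatorname{diam})^\gamma$ is submultiplicative over intersecting unions. Summing from the leaves shows that the factorial cumulant densities, weighted by $(1+\operatorname{diam})^\gamma$, have bounded sums modulo translations.

Ordinary cumulants are finite sums of factorial ones. Up to a deterministic periodic measure, $\Phi$ is a sum over marked combs of signed measures of bounded variation, each supported within distance one of the sites. This proves the lemma. ∎

The same argument shows that the covariances and cross-covariances of $Y$ and $Y^2$ have bounded sums.

The random part of $\Phi$ in cell $z$ is a translate of $Y_z\mu_++Y_z^2\mu_-$, where $\mu_\pm=\frac12\big(\sum_{y\in A_+}\delta_y\pm\sum_{y\in A_-}\delta_y\big)$. We have $\hat\mu_-(k)=P(k_1/n)/2=O(|k|^q)$. For $|k|\le1$ it follows that

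$$S(k)=\tfrac{n^2}4\big(1+O(|k|^2)\big)S_Y(k)+O(|k|^q).\tag{C.2}$$

With $C=(0,r)$ and $C'=(x',r')$, the spectral density of $Y$ is

$$S_Y(k)=\frac12\sum_rw_ru_r|P(k\cdot r)|^2+\frac14\sum_{r,r',x'}w_rw_{r'}(1+\zeta_{C,C'})\,\mathbb E[g_Cg_{C'}]\,P(k\cdot r)\overline{P(k\cdot r')}e^{ik\cdot x'}.\tag{C.3}$$

By (C.2), and since $\beta\le2$, it suffices to verify Assumption 2.1(ii) for $S_Y$.

Locally uniformly in $\nu\in(0,q/2)$, and with $c(\nu)>0$ continuous,

$$\sum_r|r|^{-d-\nu}|P(k\cdot r)|^2=c(\nu)|k|^\nu(1+O(|k|^2)),\qquad\sum_r|r|^{-d-\nu}|P(k\cdot r)|\lesssim|k|^\nu.\tag{C.4}$$

Indeed, the first sum is $|k|^\nu$ times a Riemann sum of mesh $|k|$ for $|y|^{-d-\nu}|P(y\cdot k/|k|)|^2$, and Lemma E.1 applies with $s=d+2$. The second bound follows by splitting at $|r|=1/|k|$.

### C.2. The case $\gamma\ge d$

Take $D_*=\bar\alpha=D$, $\alpha=\bar\alpha-\Delta$ and $b=g=0$. The hypotheses are

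$$H_0:\ u_r=1,\qquad H_1:\ u_r=\min\{1,(L/|r|)^\Delta\}.\tag{C.5}$$

Condition (C.1) is trivial. Under $H_0$ the exponent is $\alpha$, by (C.4).

Under $H_1$ we have $|u_r-(L/|r|)^\Delta|\lesssim\Delta(L/|r|)^{\beta+\Delta}\lesssim|r|^{-\beta-\Delta}$. Hence

$$S_Y(k)=\tfrac12e^{-p_0}c(\bar\alpha)L^\Delta|k|^{\bar\alpha}+O(|k|^{\bar\alpha+\beta}).$$

So both processes lie in $\mathcal P$.

Call a comb *relevant* if it has a site in $W'=[-R,R]^d$. Only relevant combs affect the data, and there are $O(N)$ of them for each $r$. The selection has the same law under both hypotheses. The Kullback–Leibler divergence of $H_1$ from $H_0$, for the selection together with the relevant marks, is

$$\lesssim N\sum_rw_r(1-u_r)^2\lesssim N\Delta^2\sum_{|r|>L}|r|^{-d-\alpha}\log^2(|r|/L)\lesssim\eta^2 .$$

Pinsker's inequality completes this case.

### C.3. The case $\gamma<d$ and $2\bar\alpha>d+\gamma$

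Keep $\alpha=\bar\alpha-\Delta$, $g=0$ and the hypotheses (C.5). We now hide the difference between them in a slowly varying random rate. Fix a small $\varepsilon\in(0,\beta)$ and put

$$D_*=\frac{2\bar\alpha d-2\varepsilon\gamma}{d+\gamma},\qquad\delta=L^{-\varepsilon},\qquad\ell=\big\lceil L^{(2\bar\alpha+2\varepsilon)/(d+\gamma)}\big\rceil .$$

Then $L\le\ell\le R$, $\delta^2\ell^d\asymp L^{D_*}$ and $\delta^2\ell^{d+\gamma}\asymp L^{2\alpha}$.

Let $Z_x=\ell^{-d/2}\sum_{y\in x+[0,\ell)^d}\xi_y$, with i.i.d. standard normal $\xi_y$ on $\mathbb Z^d$, and let $Z'$ be an independent copy. Fix $J>1+d/\bar\alpha$ and put

$$\vartheta_r=\Delta^{-1}\big(1-(L/|r|)^\Delta\big)_+1\{|r|\le R^J\}\le\log_+(|r|/L).$$

Set $b_C=\operatorname{cl}(G_C)$, where

$$G_C=\delta\vartheta_rZ_x\quad\text{if }|r|_\infty\le4R,\qquad G_C=\delta\vartheta_r\sum_{j<n}Z'_{x+jr}\quad\text{otherwise}.$$

The mark probabilities are valid, because $u_r\ge1/2$ whenever $\vartheta_r\ne0$. Since $\mathbb Eb_C=0$, the function $S_Y$ is the same as in Section C.2.

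*Condition (C.1).* We apply Lemma E.3. For $m=2$ the sum is

$$\lesssim\delta^2\ell^d\sum_{r,r'}w_rw_{r'}\vartheta_r\vartheta_{r'}(\ell+|r|+|r'|)^\gamma\lesssim\delta^2\ell^{d+\gamma}L^{-2\alpha}\lesssim1 .$$

For $m\ge3$, the number of nonzero terms is polynomial in $R$. Each contains a fixed positive power of $\mathbb P(|G_C|>1/4)\le2\exp(-cL^{2\varepsilon}/\log^2R)$, so the sum tends to zero. To make this simultaneous in $m$, note that this probability bound and the polynomial count only help once $R$ is large in terms of $m$. We handle the remaining orders in Section C.5.

*Distance.* With probability $1-o(1)$, no relevant comb with $|r|>R^J$ is proposed, and $b_C=G_C$ for all relevant combs. On this event the hypotheses differ only by the replacement of $G_C$ with $G_C-\Delta\vartheta_r$.

This replacement is a shift of the underlying noise. Subtract $\Delta\delta^{-1}\ell^{-d/2}$ from $\xi$ on a cube of side $O(R)$, chosen so that $Z_x$ decreases by $\Delta/\delta$ for every short relevant comb. Subtract the same amount from $\xi'$ on $W'+[0,\ell)^d$. A long relevant comb has exactly one site in $W'$, where $Z'$ decreases by $\Delta/\delta$, and $Z'$ is unchanged at its other sites.

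The divergence of this shift is $\lesssim N\Delta^2\delta^{-2}\ell^{-d}\lesssim\eta^2$. Finally, $D_*\to D$ as $\varepsilon\to0$, and $D_*=D$ if $\gamma=0$.

### C.4. The case $D=d$

Here $\bar\alpha<d$. Take $D_*=d$, $\alpha=\bar\alpha$, $u_r=1$, $b=0$ and $g_C=\operatorname{cl}(G_C)$.

Let $\varphi\in C_c^\infty$ be radial and nonzero, with $\hat\varphi\ge0$. Put $e(k)=4\sum_i\sin^2(k_i/2)$ and

$$\varphi_r(k)=|r|^{-d}\sum_{y\in\mathbb Z^d}\varphi(y/|r|)e^{-ik\cdot y}=\sum_{j\in\mathbb Z^d}\hat\varphi(|r|(k+2\pi j)),\qquad T_r=|r|^{\alpha/2+2q}e^q\varphi_r .$$

Then $T_r$ is the transfer function of a filter of range $O(|r|)$. We claim that

$$\sum_rw_rT_r(k)P(k\cdot r)=c_1|k|^{\alpha/2}(1+O(|k|^2)),\qquad c_1=e^{-p_0}\int|y|^{2q-d-\alpha/2}\hat\varphi(y)P(y_1)\,dy.\tag{C.6}$$

The terms with $j=0$ form a Riemann sum, as in (C.4). Those with $j\ne0$ contribute $O(|k|^{2q})$. Since $P(\omega)\sim c\,\omega^q$ with $c\ne0$ and $q$ even, we have $c_1\ne0$ once $\varphi$ is dilated so that $\hat\varphi$ is sufficiently concentrated at the origin.

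Put $t_1=e^{-p_0}c(\alpha)/2$ and $t_2=|c_1|^2/4$. Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to one on $|k|\le1/2$ and to zero on $|k|\ge1$. Under $H_i$, let $Z$ be a stationary centered Gaussian field on $\mathbb Z^d$ with spectral density

$$f_0=1,\qquad f_1(k)=1+(1+t_1/t_2)\,\chi(Lk)\big((L|k|)^{-\Delta}-1\big).$$

Let $G_{(\cdot,r)}$ be $Z$ filtered by $T_r$.

*Condition (C.1).* Let $|r|\le|r'|$ and $s'=d+\lceil\gamma\rceil+1$. On $[-\pi,\pi]^d$, derivatives of order $j\le s'$ satisfy, for every $A$,

$$|\partial^j(e^{2q}f_i)|\lesssim|k|^{4q-\Delta-j},\qquad|\partial^j(\varphi_r\varphi_{r'})|\lesssim|r'|^j(1+|r'||k|)^{-A}.$$

Integration by parts in the Fourier coefficients of $T_rT_{r'}f_i$ gives

$$|\operatorname{Cov}(G_C,G_{C'})|\lesssim(|r||r'|)^{\alpha/2}\Big(\frac{|r|}{|r'|}\Big)^{2q}|r'|^{\Delta-d}\Big(1+\frac{|x-x'|}{|r'|}\Big)^{-s'}.\tag{C.7}$$

In particular $\operatorname{Var}G_C\lesssim|r|^{\alpha+\Delta-d}$, so that
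$$\pi_r:=\mathbb P(|G_C|>1/4)\le2\exp(-c|r|^{(d-\alpha)/2}).$$
Summing (C.7), we also obtain, for some fixed $B$,

$$\sum_{C'}w_{r'}|\operatorname{Cov}(G_C,G_{C'})|(1+|x-x'|+|r'|)^\gamma\lesssim|r|^B.\tag{C.8}$$

For $m=2$, Lemma E.3 and (C.7) bound the sum in (C.1) by a multiple of $\sum_r|r|^{-d-\alpha+\gamma+\Delta}\lesssim1$.

For $m\ge3$, root each tree of Lemma E.3 at a vertex of degree at least two, and sum from the leaves using (C.8). Every parent has degree at least two. It therefore carries a factor $\pi_r^{1/m}$, which absorbs all powers of $|r|$. This proves (C.1).

*The structure factor.* Consider the second sum in (C.3). For fixed $r,r'$ we have $\sum_{x'}|\zeta_{C,C'}|\lesssim1$. By the variance bound and (C.4), dropping $\zeta_{C,C'}$ costs

$$\lesssim\Big(\sum_r|r|^{-d-(\alpha+d-\Delta)/2}|P(k\cdot r)|\Big)^2\lesssim|k|^{\alpha+d-\Delta}.$$

By Lemma E.3, $\mathbb E[g_Cg_{C'}]=\operatorname{Cov}(G_C,G_{C'})(1+O(\pi_r+\pi_{r'}))$. By (C.8), replacing $g$ with $G$ therefore costs $O(|k|^q)$. Using (C.4), (C.6) and $\beta\le\min(2,d)$, we obtain

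$$S_Y(k)=(t_1+t_2f_i(k))|k|^\alpha+O(|k|^{\alpha-\Delta+\beta}).$$

Under $H_0$ all these estimates hold with $\Delta=0$, so the exponent is $\alpha$. Under $H_1$,

$$\frac{t_1+t_2f_1(k)}{t_1+t_2}-(L|k|)^{-\Delta}=(1-\chi(Lk))\big(1-(L|k|)^{-\Delta}\big)=O\big(\Delta(L|k|)^\beta\big)=O(|k|^\beta).$$

Thus the exponent is $\alpha-\Delta$, and both processes lie in $\mathcal P$.

*Distance.* Fix a large constant $A$. Under either hypothesis, setting $g_C=0$ for the relevant combs with $|r|>AR$ changes the law by a divergence

$$\lesssim N\sum_{|r|>AR}w_r\operatorname{Var}G_C\lesssim A^{-d+\Delta}.$$

After this change, the data depend on $Z$ only in a cube of side $O(AR)$, through the same Markov kernel under both hypotheses. On that cube the covariance matrices of $Z$ are $I$ and $I+E$, with $E\ge0$. The divergence is

$$\tfrac12\big(\operatorname{tr}E-\log\det(I+E)\big)\le\tfrac14\|E\|_{\rm HS}^2\lesssim A^dN\int(f_1-1)^2\lesssim A^dN\Delta^2L^{-d}=A^d\eta^2 .$$

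Choose first $A$ large and then $\eta$ small.

### C.5. Choice of the constants $K_m$

In Sections C.2 and C.4, the bounds on cumulants hold for all orders once $R$ exceeds a fixed threshold.

In Section C.3, restrict to those $R$ for which $\delta\le(\log R)^{-3}$. This holds for all large $R$, with a threshold depending on $\varepsilon$ but not on $m$. Then $\mathbb P(|G_C|>1/4)\le2\exp(-c\log^4R)$. For $m\ge3$ the sum in (C.1) is at most

$$\sup_{R\ge2}\ c_mR^{c_m}\exp\big(-(c/m)\log^4R\big)<\infty,$$

with constants independent of $\varepsilon$. In every case, one sequence $(K_m)$ therefore contains both hypotheses for all large $R$. ∎

## Appendix D. Proof of Theorem 4.4

Use the notation of Appendix B. On $\mathcal U=\{1,2\}\times U$ define

$$X_{(j,u)}=\Phi_{L/j}(g_u)=j^{(d-\alpha)/2}\Phi_L(g_u(j\,\cdot)),\qquad\epsilon(j,u)=(-1)^j .$$

The test function of index $(j,u)$ is supported in the unit ball with center $u/j$. Put $T=\int_{\mathcal U}\epsilon X^2=\lambda^d(Q'-Q)$, and let $c_m$ be the joint cumulant kernel of $X$ on $\mathcal U^m$.

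**Bounds on the kernels.** For $m\ge4$ we claim the following.

> (D.1) Set some arguments of $c_m$ equal, or none. Fix a nonempty subset of the distinct arguments and integrate $|c_m|$ over the others. The result is $o(1)$, uniformly.

Where all centers lie within distance $8$ of one of the fixed centers, the domain has bounded volume and Lemma 3.7 applies. Elsewhere only configurations of diameter at least $L$ contribute. As in Section A.4, their contribution is $\lesssim\sigma^{-m}L^{d-\gamma}$. In case (a) this is at most $L^{2\alpha-d-\gamma}\to0$. In case (b) we choose $\gamma$ large.

By (D.1) and Schur's test, each splitting of the arguments of $c_m$ into two nonempty groups defines an operator of norm $O(1)$ between $L^2$ spaces. Also $\|c_m\|_2\lesssim\lambda^{d/2}$. Both bounds persist when pairs of equal arguments are integrated out against $\epsilon$, provided some arguments remain.

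By (A.1), the same two bounds hold for $c_2$. It follows that $\operatorname{Var}T\lesssim\lambda^d$, and that $\operatorname{Var}\iint A(u,v)X_uX_v\lesssim\|A\|_2^2$ for $A\in L^2(\mathcal U^2)$.

Since $c_3(u,v,w)=\operatorname{Cov}(X_u,X_vX_w)$, the Cauchy–Schwarz inequality gives both bounds for $c_3$ as well. With (A.1), it also shows that $\int\epsilon(v)c_3(u,v,v)\,dv=\operatorname{Cov}(X_u,T)$ has $L^2$ norm $\lesssim\lambda^{d/2}$.

**Higher order cumulants.** Let $p\ge3$. By the product formula, $\operatorname{cum}_p(T)$ is a sum over the indecomposable partitions of a $p\times2$ table with no singletons. Each partition defines a connected multigraph, whose vertices are the blocks and whose $p$ edges are the rows. If there is only one vertex, the term is $o(\lambda^d)$ by (D.1).

Otherwise we orient the graph, in the spirit of Mingo and Speicher (2012). Order the vertices so that each except the first has an earlier neighbor. Direct the edges forward and integrate out the loops. Each vertex is now an operator from the $L^2$ space of its incoming edges to that of its outgoing edges. The term is the composition of these operators, tensored with identities and multiplied by the signs $\epsilon$.

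A vertex with both incoming and outgoing edges has norm $O(1)$. Here we use that such a vertex has no loop if its block has size two or three. The first vertex and each sink have norm $O(\lambda^{d/2})$.

Each sink is incident to at least two distinct edges, counting loops, and no edge is incident to two sinks. So there are at most $p/2$ sinks, and

$$|\operatorname{cum}_p(T)|\lesssim\lambda^{d(1/2+p/4)}=o(\lambda^{dp/2}).$$

**Asymptotic variance.** By (D.1), $\operatorname{Var}T=2\iint\epsilon(u)\epsilon(v)c_2(u,v)^2+o(\lambda^d)$.

Let $\Lambda$ be the Fourier multiplier $|k|^\alpha$, let $\tilde\psi(z)=\psi(-z)$, and let $G=g_u(j\,\cdot)$. By Lemma 3.2 and duality, the function $v\mapsto\operatorname{Cov}(\Phi_L(G),\Phi_L(g_v))$ equals
$$t\,\tilde\psi*\big(h(\cdot/\lambda)\Lambda G\big)$$
up to $O(L^{-\beta})$ in $L^2$.

By (A.2) we may replace $G$ with $h(u/\lambda)\psi(j\cdot-u)$. Then $\Lambda G$ is a bounded multiple of a fixed $L^2$ function translated by $u/j$, so $h(\cdot/\lambda)$ may be replaced with $h(u/(j\lambda))$. The squared $L^2$ norm is therefore

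$$t^2h(u/\lambda)^2h(u/(j\lambda))^2(2\pi)^{-d}j^{-2d}\int a(k)a(k/j)|k|^{2\alpha}dk+o(1),$$

uniformly in $u$. Multiplying by $j^{d-\alpha}$ and integrating over $u\in U$ gives $\lambda^d(t^2V_j+o(1))$, where

$$V_j=(2\pi)^{-d}j^{-\alpha}\int h(x)^2h(jx)^2dx\int a(k)a(k/j)|k|^{2\alpha}dk .$$

The block of $c_2$ with both indices equal to $2$ is the case $j=1$ at scale $L/2$. Hence $\lambda^{-d}\operatorname{Var}T\to4t^2(V_1-V_2)$.

**Conclusion.** By Proposition 3.3, $Q$ and $Q'$ have the same mean $\mu=tm_\lambda$ up to $O(L^{-\beta})=o(\lambda^{-d/2})$. The method of cumulants gives

$$\lambda^{d/2}(Q'-Q)\xrightarrow{\ \mathcal D\ }\mathcal N\big(0,4t^2(V_1-V_2)\big).$$

The kernel bounds also show that $Q$ and $Q'$ each have variance $O(\lambda^{-d})$. By Proposition 3.3, $\hat Q-Q$ and $\hat Q'-Q'$ are $o_{\mathbb P}(\lambda^{-d/2})$, and $\mu\to t\,\mathcal E(\psi,\psi)$. Linearizing (B.1) yields a centered normal limit with variance

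$$\frac{4(V_1-V_2)}{(\mathcal E(\psi,\psi)\log2)^2}.$$

Expanding the square in the definition of $\tau^2(\alpha)$ gives the same expression. ∎

## Appendix E. Auxiliary results

**Lemma E.1.** Let $s>d$, and let $G\in C^s(\mathbb R^d)$ have integrable derivatives up to order $s$. Then, uniformly in $x$,

$$\Big|\sum_{n\in\mathbb Z^d}G(x+n)-\int G\Big|\lesssim\sum_{|\nu|=s}\|\partial^\nu G\|_1 .$$

*Proof.* By the Sobolev embedding on unit cubes, the sum converges uniformly to a continuous periodic function. Its Fourier coefficients are $\hat G(2\pi j)$. For $j\ne0$ they are bounded by a multiple of $|j|^{-s}$ times the right side. ∎

**Lemma E.2** (Marcinkiewicz, 1939; see Janson, 1988). A random variable with moments of all orders and only finitely many nonzero cumulants is normal, possibly degenerate.

**Lemma E.3** (Brydges and Kennedy, 1987; Abdesselam and Rivasseau, 1995). Let $(G_1,\dots,G_m)$ be centered Gaussian with covariance $\Gamma$, where $m\ge2$. If $F$ is smooth and bounded, with bounded derivatives, then

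$$\operatorname{cum}(F(G_1),\dots,F(G_m))=\sum_{\mathcal T}\prod_{\{i,j\}\in\mathcal T}\Gamma_{ij}\int_{[0,1]^{\mathcal T}}\mathbb E_{\Gamma(w)}\prod_iF^{(\deg i)}(G_i)\,dw .$$

The sum is over trees on $\{1,\dots,m\}$. The covariance matrix $\Gamma(w)$ has the same diagonal as $\Gamma$. Its $(i,j)$ entry is $\Gamma_{ij}$ times the minimum of $w$ along the path from $i$ to $j$.

For $F=\operatorname{cl}$, derivatives of order at least two vanish on $[-1/4,1/4]$. By Hölder's inequality, the expectation is then

$$\lesssim\prod_{i:\,\deg i\ge2}\mathbb P(|G_i|>1/4)^{1/m}.$$
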